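\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\prim}{\mathrm{prim}}
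\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ch}{\mathrm{ch}}

\title{Irrational cubic fourfolds with arbitrary hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no hyperplane section, however singular, forces a smooth cubic fourfold to be rational. The algebraic lattice of the very general cubic fourfold through a cubic threefold $Y$ is the class group of $Y$, and this lattice never allows an associated K3 surface. The same holds when the first order neighbourhood of $Y$ is fixed, and for almost all such cubics over a number field. We also show that every integral cubic form congruent modulo $5$ to $x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3$ defines an irrational cubic fourfold.
\end{abstract}

\maketitle

\section{Introduction}
Whether a smooth complex cubic fourfold $X$ can be rational is constrained by its algebraic lattice $A(X):=H^{2,2}(X)\cap H^4(X,\bZ)$. By \cite{KKPY}, a rational cubic is \textit{special}: the rank of $A(X)$ is at least two, so that $X$ lies on one of the Hassett divisors $\calC_d$ of the moduli space $\calC$ \cite{Has}. Following \cite{Gue1, Fay, OAI}, Gu\'er\'e showed that the transcendental lattice of a rational cubic must be that of a K3 surface \cite{Gue2}. To apply these results to a given family, or to a given equation, one has to determine $A(X)$.

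Many natural families are obtained by prescribing a hyperplane section $Y=X\cap H$. Marquand--Viktorova \cite{MV26} studied the loci $D_K\subset\calC$ of cubics having a section with singularities of type $K$. They showed that five such divisors, and one locus of codimension two, lie in no Hassett divisor. Their proof produces a non-special member of each locus by the computer-assisted method of \cite{AA}. In their cases the \textit{defect} $\sigma(Y):=b_4(Y)-b_2(Y)$ vanishes. If instead $\sigma(Y)>0$, then $Y$ contains a plane or a cubic scroll \cite{MV25}, and every $X$ through $Y$ is special. Such a section can carry many surfaces: the Segre cubic contains fifteen planes. One may ask if a sufficiently singular section makes $X$ rational.

In this paper, we compute the algebraic lattice for all hyperplane sections at once, and answer this question in the negative.

\begin{theorem}\label{thm: main}
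Let $V(F)\subset\bP^5$ be any smooth cubic fourfold, let $H=\{x_5=0\}$ be any hyperplane, and set $Y:=V(F)\cap H$. For a linear form $\ell\in\bC^6$, let
\[
X_\ell:=V(F+x_5^2\,\ell).
\]
Then for very general $\ell$ the following hold.
\begin{enumerate}
\item The cycle class map $\Cl(Y)\to A(X_\ell)$ is an isomorphism.
\item The smooth cubic fourfold $X_\ell$ is irrational.
\end{enumerate}
If $F$ has coefficients in a number field $k$, then \textup{(1)} and \textup{(2)} hold for all $\ell\in k^6$ outside a thin set.
\end{theorem}

Irrationality always refers to the complex variety. The cubics $X_\ell$ share not only $Y$ but also its first order neighbourhood, and neither more order nor more hyperplanes can be allowed. Indeed, if $F$ is the Fermat form, every smooth $V(F+tx_5^3)$ is rational. Likewise, two hyperplane sections can contain two disjoint planes, which force rationality.

The passage from (1) to (2) rests on a formula for the intersection form, in which the singularities of $Y$ do not appear. Let $h$ denote the hyperplane class.

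\begin{theorem}\label{thm: form}
Let $Y$ be a hyperplane section of a smooth cubic fourfold $X$, and let $S$ be a smooth hyperplane section of $Y$. Restriction embeds $\Cl(Y)$ as a primitive subgroup of $\Pic(S)$, and
\begin{equation}\label{eqn: form}
(D\cdot D')_X=\deg D\,\deg D'-2\,(D|_S\cdot D'|_S)_S\qquad\text{for all }D,D'\in\Cl(Y).
\end{equation}
In particular, the classes in $\Cl(Y)$ orthogonal to $h^2$ form a sublattice of $E_6(2)$.
\end{theorem}

Let $\calY$ be an irreducible locally closed family of cubic threefolds with isolated singularities, such as a component of an equisingular stratum. We write $D_\calY\subset\calC$ for the closure of the locus of cubics with a hyperplane section in $\calY$. The next statement extends the non-Hassett results of \cite{MV26} to every singularity type and every codimension, with no computer calculation.

\begin{corollary}\label{cor: strata}
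The very general member of $D_\calY$ is irrational, with algebraic lattice $\Cl(Y)$ for $Y\in\calY$ very general. In particular, $D_\calY$ lies in a Hassett divisor if and only if $\sigma(Y)>0$.
\end{corollary}

\begin{corollary}\label{cor: subscheme}
Let $Z$ be a closed subscheme of a smooth cubic fourfold, contained in a hyperplane or in a double hyperplane. Then the very general cubic fourfold containing $Z$ is irrational.
\end{corollary}

Only nine lattices occur in Theorem \ref{thm: main}. We show in Section \ref{sec: loci} that nodal sections of defect $\sigma$ sweep out Noether--Lefschetz loci of codimension $\sigma$, the case $\sigma=1$ giving $\calC_8$ and $\calC_{12}$. The largest of the nine lattices also provides short equations for irrational cubics.

\begin{theorem}\label{thm: explicit}
Let $p\geq 5$ be a prime with $p\not\equiv-1 \pmod{32}$. For every cubic form $G\in\bZ[x_0,\dots,x_5]$, including $G=0$, the cubic fourfold
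\[
x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3+p\,G=0
\]
is smooth and irrational.
\end{theorem}

Noether--Lefschetz theorems with a base locus were proved by Lopez \cite{Lop} for surfaces, and by Otwinowska--Saito \cite{OS} and Di Gennaro--Franco \cite{DF} in higher dimension. There the degree is large compared with the equations of the base locus, whereas here the base locus is a divisor in $X$ of the same degree. When $Y$ is a cone, $X$ has an Eckardt point. For the very general cubic with an Eckardt point, the lattice $E_6(2)$ was found by Laza--Pearlstein--Zhang \cite{LPZ}, and Laza \cite{Laz} showed that there is no associated K3 surface. The passage to number fields is the method of Terasoma \cite{Ter} and Serre \cite{Ser}. All our irrationality statements depend on \cite{Gue2}, while the statements about lattices do not. We prove nothing about stable rationality.

\subsection*{Outline}
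Section \ref{sec: prelims} collects background and the irrationality criterion that we use. We determine the group $A(X_\ell)$ in Section \ref{sec: lattice}. In Section \ref{sec: main} we compute the intersection form, and prove Theorem \ref{thm: main} and its corollaries. Section \ref{sec: loci} describes the nine lattices, and Section \ref{sec: explicit} proves Theorem \ref{thm: explicit}.

\section{Preliminaries}\label{sec: prelims}

Let $X=V(F)\subset\bP^5$ be a smooth cubic fourfold. We recall from \cite{Has} that $h^{3,1}(X)=1$, that $A(X)$ is positive definite, and that
\[
L:=(h^2)^\perp\subset H^4(X,\bZ)\quad\text{is isometric to}\quad E_8^2\oplus U^2\oplus A_2.
\]
We set $A(X)_\prim:=A(X)\cap L$ and $T(X):=A(X)^\perp$. The space $A(X)\otimes\bQ$ is spanned by algebraic cycles \cite{Zuc}.

A section $Y=X\cap\{x_5=0\}$ has isolated singularities, since a curve in $\Sing(Y)$ would meet $\{\partial F/\partial x_5=0\}$ in a singular point of $X$. Thus $Y$ is normal and irreducible. Conversely, if $V(f)\subset\bP^4$ is a cubic with isolated singularities, then $V(f+x_5q)$ is smooth for a general quadric $q$, by Bertini's theorem. A singular $Y$ has a double point or is a cone over a smooth cubic surface, and so is rational. Hence in all cases a resolution $\widetilde Y$ satisfies $H^1(\calO_{\widetilde Y})=H^2(\calO_{\widetilde Y})=0$, so that
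\begin{equation}\label{eqn: pic}
\Pic(\widetilde Y)=H^2(\widetilde Y,\bZ).
\end{equation}

We will use the main result of \cite{Gue2} on cubic fourfolds, of which we only need the statement about transcendental lattices.

\begin{theorem}[\cite{Gue2}]\label{thm: Guere}
If $X$ is rational, then there is a projective K3 surface $\Sigma$ and an isometry of integral Hodge structures $T(X)\cong T(\Sigma)(-1)$.
\end{theorem}

\begin{definition}
We say that $X$ is \textit{doubly even} if $v^2\equiv0\pmod 4$ for all $v\in A(X)_\prim$.
\end{definition}

The next lemma is a form of Hassett's obstruction for discriminants divisible by four.

\begin{lemma}\label{lemma: Arf}
A doubly even cubic fourfold is irrational.
\end{lemma}
\begin{proof}
For an even lattice $M$, let $\overline M:=M/2M$, with quadratic form $v^2/2 \bmod 2$. This does not change if we reverse the sign of $M$. The space $\overline L$ is nondegenerate of dimension $22$ and has Arf invariant $1$, contributed by $A_2$. For the K3 lattice $\Lambda$, the space $\overline\Lambda$ is nondegenerate of dimension $22$ and has Arf invariant $0$. Recall that if the quadratic form vanishes on a subspace $R$ of a nondegenerate space, then $R^\perp/R$ has the same Arf invariant as the whole space.

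Put $N:=A(X)_\prim$, $T:=T(X)$ and $r:=\rank N$. Both $N$ and $T$ are primitive in $L$, so $\overline T=\overline N^{\perp}$ by a dimension count. By assumption the quadratic form vanishes on $\overline N$. Thus the radical $R$ of $\overline T$ is $\overline N$, and $\overline T/R$ has Arf invariant $1$.

If $X$ were rational, Theorem \ref{thm: Guere} would give an isometric embedding $\overline T\subset\overline\Lambda$. The orthogonal complement of $\overline T$ in $\overline\Lambda$ has dimension $r$ and contains $R$, so it equals $R$. Then $\overline T/R=R^\perp/R$ has Arf invariant $0$, a contradiction.
\end{proof}

\section{The algebraic lattice}\label{sec: lattice}

We keep the notation of Theorem \ref{thm: main}. Let $B=\bC^6$ be the space of linear forms, and $B^\circ\subset B$ the open set where $X_\ell$ is smooth. It contains $0$. Since $Y\subset X_\ell$ for all $\ell$, the map $H_4(Y,\bZ)\to H^4(X_\ell,\bZ)$ is compatible with parallel transport over $B^\circ$. We denote by $T_Y$ the orthogonal complement of its image, and by $\Gamma$ the monodromy group of the family over $B^\circ$. The aim of this section is the following result.

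\begin{theorem}\label{thm: monodromy}
For $\ell\in B^\circ$, the cycle class map embeds $\Cl(Y)=H_4(Y,\bZ)$ as a primitive sublattice of $H^4(X_\ell,\bZ)$. The group $\Gamma$ fixes $\Cl(Y)$ and is Zariski dense in $\mathrm O(T_Y\otimes\bC)$.
\end{theorem}

\subsection{A Lefschetz pencil with base locus \texorpdfstring{$Y$}{Y}}
Write $\ell=\lambda\cdot x+cx_5$, where $x=(x_0,\dots,x_4)$ and $(\lambda,c)\in\bC^5\times\bC$, and set $g(x):=F(x,1)$. Then
\[
X_\ell\setminus Y=\{x\in\bC^5\mid g(x)+\lambda\cdot x+c=0\}.
\]
The differential of $x_5^2\ell$ vanishes on $H$, so \textit{every} $X_\ell$ is smooth along $Y$.

\begin{lemma}\label{lemma: pencil}
The discriminant $\Delta:=B\setminus B^\circ$ is an irreducible hypersurface. For general $\lambda$, the line $\{\lambda\}\times\bC$ meets $\Delta$ transversally at smooth points, and each singular cubic on this line has one node and no other singularity.
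\end{lemma}
\begin{proof}
The cubic $X_\ell$ is singular at $x\in\bC^5$ if and only if $\lambda=-\nabla g(x)$ and $c=-g(x)-\lambda\cdot x$. Thus $\Delta$ is the image of $\bC^5$ under a morphism, and is irreducible.

The map $\nabla g\colon\bC^5\to\bC^5$ has finite fibres. Indeed, if $\nabla g=-\lambda$ on an irreducible curve, then $g+\lambda\cdot x$ is constant on it. The curve then lies in $\Sing(X_\ell)$ for some $c$, and its closure meets $Y$, which is impossible. Hence $\Delta\to\bC^5$ is dominant with finite fibres. So $\Delta$ is a hypersurface, and the transversality follows from generic smoothness.

For general $\lambda$, the critical points $p_1,\dots,p_\mu$ of $g+\lambda\cdot x$ are nondegenerate, and they vary holomorphically with $\lambda$. The gradient of the $i$-th critical value with respect to $\lambda$ is $p_i$. As the $p_i$ are distinct, so are the critical values for general $\lambda$.
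\end{proof}

Fix such a $\lambda$ and a smooth member $X$ of the corresponding pencil. Let $\delta_1,\dots,\delta_\mu\in H^4(X,\bZ)$ be the vanishing cycles.

\begin{proposition}\label{prop: sequence}
The following sequence is exact:
\[
0\longrightarrow H_4(Y,\bZ)\longrightarrow H^4(X,\bZ)\xrightarrow{\ a\,\mapsto\,(a\cdot\delta_i)\ }\bZ^\mu.
\]
\end{proposition}
\begin{proof}
Let $\calX\subset\bP^5\times\bC$ be the total space of the pencil, with parameter $c$. It contains $Y\times\bC$, and the complement is isomorphic to $\bC^5$. Further, $\calX$ is smooth along $Y\times\bC$, because the fibres are. The map $\calX\to\bC$ is proper with $\mu$ nondegenerate critical points. Therefore $\calX$ is obtained from $X$, up to homotopy, by attaching $5$-cells along the $\delta_i$. This gives an exact sequence
\[
0\longrightarrow H^4(\calX,\bZ)\longrightarrow H^4(X,\bZ)\xrightarrow{\ a\,\mapsto\,(a\cdot\delta_i)\ }\bZ^\mu.
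\]
On the other hand, $\bC^5$ is contractible, so Poincar\'e duality on $\calX$ yields
\[
H^4(\calX,\bZ)\cong H^4(\calX,\bC^5;\bZ)\cong H_6^{\mathrm{BM}}(Y\times\bC,\bZ)\cong H_4(Y,\bZ).
\]
A cycle $z$ on $Y$ corresponds to $z\times\bC$, whose restriction to $X$ is the class of $z$.
\end{proof}

\begin{lemma}\label{lemma: class group}
The cycle class map $\Cl(Y)\to H_4(Y,\bZ)$ is an isomorphism. In particular, $\rank\Cl(Y)=1+\sigma(Y)$.
\end{lemma}
\begin{proof}
Choose a resolution $\widetilde Y\to Y$ which is an isomorphism over $Y_\sm$ and whose exceptional locus $E=\bigcup E_i$ is a divisor. As $\Sing(Y)$ is finite, $H_4(Y,\bZ)=H^2(Y_\sm,\bZ)$. We have an exact sequence
\[
\bigoplus\bZ E_i\longrightarrow H^2(\widetilde Y,\bZ)\longrightarrow H^2(Y_\sm,\bZ)\longrightarrow H^3_E(\widetilde Y,\bZ).
\]
The last group embeds in $H^1(E_\sm,\bZ)$, and so is torsion free. By \eqref{eqn: pic}, the map $\Cl(Y)\to H_4(Y,\bZ)$ is injective with torsion free cokernel.

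The groups $H_4(\widetilde Y,\bQ)$ and $H_4(Y,\bQ)$ have the same image in $H^4(X,\bQ)$, by \cite[Corollaire 8.2.8]{Del74}. Since $H_4(Y,\bQ)$ injects there by Proposition \ref{prop: sequence}, the cokernel is also torsion, and hence zero. Finally, $b_2(Y)=1$ by the Lefschetz hyperplane theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm: monodromy}}
The first assertion follows from Proposition \ref{prop: sequence} and Lemma \ref{lemma: class group} by parallel transport, and $\Gamma$ clearly fixes $\Cl(Y)$. Since $\Cl(Y)\subset A(X)$ is positive definite, $T_Y$ is nondegenerate, and $T_Y\otimes\bC$ contains $H^{3,1}(X)$. By Proposition \ref{prop: sequence}, the $\delta_i$ span $T_Y\otimes\bQ$. We have $\delta_i^2=2$, while the form is negative on the real part of $H^{3,1}\oplus H^{1,3}$. So $T_Y$ is indefinite.

The group $\pi_1(B^\circ)$ is generated by meridians of $\Delta$, and these are all conjugate by Lemma \ref{lemma: pencil}. By the Picard--Lefschetz formula, $\Gamma$ is generated by the reflections
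\[
a\longmapsto a-(a\cdot\delta)\,\delta,
\]
where $\delta$ runs through a single $\Gamma$-orbit containing all the $\delta_i$. A nonzero $\Gamma$-stable subspace of $T_Y\otimes\bC$ is not orthogonal to every $\delta$. It therefore contains one of them, and then all of them. Thus $\Gamma$ acts irreducibly.

By \cite[Lemme 4.4.2$^s$]{Del80}, a group generated by the reflections in a single spanning orbit of vectors of square $2$ is finite or Zariski dense in the orthogonal group. If $\Gamma$ were finite, it would preserve a definite form on $T_Y\otimes\mathbb R$. By irreducibility this form would be proportional to the intersection form, which is indefinite. Hence $\Gamma$ is Zariski dense. \qed

\section{Proof of the main theorem}\label{sec: main}

\subsection{The intersection form}
We compute the form on $\Cl(Y)$ by degenerating $Y$ to a cone, while keeping the ambient fourfold smooth.

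\begin{proof}[Proof of Theorem \ref{thm: form}]
Suppose first that $Y$ is the cone over $S$. The complement of the vertex is a line bundle over $S$, so restriction identifies $\Cl(Y)$ with $\Pic(S)$. This group is generated by the planes $P_m$ over the $27$ lines $m\subset S$, and it suffices to check that
\[
P_m\cdot P_{m'}=1-2\,(m\cdot m').
\]
A plane in a cubic fourfold has square $3$, which settles the case $m=m'$. If $m$ and $m'$ are disjoint, the planes meet transversally at the vertex only, and $P_m\cdot P_{m'}=1$. If $m$ and $m'$ meet, let $m''$ be the third line of $S$ in their span. Then $P_m+P_{m'}+P_{m''}=h^2$. Intersecting this relation with each of the three planes shows that all three mixed products equal $-1$.

In general, choose coordinates with $Y=V(f,x_5)$ and $S=V(f,x_4,x_5)$. The quadrics $q$ for which $V(f+x_5q)$ is smooth form a connected set, so the left side of \eqref{eqn: form} does not depend on $X$. Set
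\[
f_t:=f(x_0,x_1,x_2,x_3,tx_4),\qquad Y_t:=V(f_t,x_5),\qquad X'_t:=V(f_t+x_5q).
\]
Here $Y_0$ is the cone over $S$, and for $t\neq0$ rescaling $x_4$ gives an isomorphism $Y\cong Y_t$ which is the identity on $S$. Take $q$ general, so that $X'_t$ is smooth for $t$ in a Zariski open set containing $0$ and $1$.

A Weil divisor $D$ on $Y$ gives divisors $D_t$ on $Y_t$ for $t\neq 0$, and these specialise to a divisor $D_0$ on $Y_0$. The classes $[D_t]\in H^4(X'_t,\bZ)$ are locally constant. Specialisation commutes with intersection with the Cartier divisor $\{x_4=0\}$, so $D_0|_S=D|_S$ in $\Pic(S)$ (see \cite[Section 10.1]{Ful}). Thus parallel transport from $t=1$ to $t=0$ preserves $h^2$ and the intersection form, and maps $\Cl(Y)$ into $\Cl(Y_0)=\Pic(S)$ by restriction. Formula \eqref{eqn: form} now follows from the case of the cone. The restriction map is injective with primitive image, since $\Cl(Y)$ is primitive in $H^4(X'_1,\bZ)$ by Theorem \ref{thm: monodromy}.

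Finally, the classes of degree zero in $\Pic(S)$ form the lattice $E_6(-1)$. On these, \eqref{eqn: form} multiplies the form by $-2$.
\end{proof}

\begin{corollary}\label{cor: doubly even}
If $A(X)=\Cl(Y)$ for some hyperplane section $Y$ of $X$, then $X$ is doubly even, and hence irrational.
\end{corollary}
\begin{proof}
All squares in $E_6(2)$ are divisible by $4$, so Lemma \ref{lemma: Arf} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{thm: main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Corollary \ref{cor: doubly even}, statement (1) implies statement (2). Since $\Cl(Y)$ is primitive in $H^4(X_\ell,\bZ)$, statement (1) holds as soon as $T_Y$ contains no nonzero Hodge class.

For very general $\ell$, the Hodge classes in $T_Y\otimes\bQ$ form a $\Gamma$-stable subspace. It is a proper subspace, because $H^{3,1}\subset T_Y\otimes\bC$. So it is zero by Theorem \ref{thm: monodromy}.

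Now let $F$ be defined over a number field $k$. Let $\Pi$ be the image of the \'etale fundamental group of $B^\circ_k$ in the automorphism group of $H^4(\,\cdot\,,\bZ_2(2))$. It is a compact $2$-adic Lie group containing $\Gamma$. By Hilbert's irreducibility theorem for such groups \cite[Section 10.6]{Ser}, for $\ell\in B^\circ(k)$ outside a thin set, the Galois group of $k$ acts on $H^4(X_{\ell,\bar k},\bZ_2(2))$ with image all of $\Pi$. Every class in $A(X_\ell)$ is a rational combination of classes of cycles defined over $\bar k$. It is therefore fixed by an open subgroup of $\Pi$, and so by a finite index subgroup of $\Gamma$. The Zariski closure of the latter contains $\mathrm{SO}(T_Y)$, which fixes no nonzero vector of $T_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: strata}]
After shrinking $\calY$, we may assume that the defect has a constant value $\sigma$. The pairs $(f,q)$ with $V(f)\in\calY$ and $V(f+x_5q)$ smooth form an irreducible variety dominating $D_\calY$. The pairs for which the algebraic lattice has rank greater than $1+\sigma$ form a countable union of closed subsets, and these are proper by Theorem \ref{thm: main}. For all other pairs the algebraic lattice is $\Cl(V(f))$, by Theorem \ref{thm: monodromy}, and Corollary \ref{cor: doubly even} gives irrationality. The irreducible locus $D_\calY$ lies in a Hassett divisor exactly when its very general member is special, that is, when $\sigma>0$.
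\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: subscheme}]
We may assume $Z\subset V(F,x_5^2)$ with $V(F)$ smooth. Then every $X_\ell$ contains $Z$, so the linear system of cubics through $Z$ has a smooth doubly even member. Parallel transport embeds the algebraic lattice of the very general member into that of any smooth member, preserving $h^2$. So the very general member is doubly even too, and we conclude by Lemma \ref{lemma: Arf}.
\end{proof}

\section{Sections of positive defect}\label{sec: loci}

By Theorem \ref{thm: form}, the lattice $\Cl(Y)$, together with the class $h^2$, is determined by
\[
\Xi(Y):=\Cl(Y)^\perp\subset\Pic(S),
\]
where the complement is taken for the intersection form of $S$. This is a primitive sublattice of $E_6(-1)$ of rank $6-\sigma(Y)$. For any del Pezzo threefold with terminal Gorenstein singularities, $\Xi$ is an irreducible root lattice \cite{Pro, KP}. Combining this result with ours gives:

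\begin{proposition}\label{prop: nine}
The lattice $\Cl(Y)$ is one of nine lattices, indexed by the type of $\Xi(Y)$:
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\Xi(Y)&E_6&D_5&A_5&D_4&A_4&A_3&A_2&A_1&0\\ \hline
\sigma(Y)&0&1&1&2&2&3&4&5&6
\end{array}
\]
If $D_\calY$ is a Hassett divisor, then it is $\calC_8$ or $\calC_{12}$.
\end{proposition}
\begin{proof}
If $Y$ is a cone, then $\Xi(Y)=0$. Otherwise each singular point of $Y$ is a double point. A general hyperplane section through it is a cubic surface whose only singularity is a double point, and such a point is Du Val \cite{BW}. So $Y$ has isolated compound Du Val singularities, and is terminal. Thus $\Xi(Y)$ is a primitive irreducible root sublattice of $E_6$. Up to the Weyl group, it is spanned by a connected subdiagram of the Dynkin diagram, and it is determined by its type.

If $D_\calY$ is a Hassett divisor, then $\sigma(Y)=1$ by Corollary \ref{cor: strata}. The image of $\Cl(Y)$ in $\Pic(S)$ is then spanned by the hyperplane class and a class $C$, which is a line in type $D_5$ and a twisted cubic in type $A_5$. By \eqref{eqn: form}, the discriminant is $2(\deg C)^2-6C^2$, which equals $8$ and $12$ respectively.
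\end{proof}

All eight nonzero types are realised by nodal cubic threefolds \cite{FW, Pro}. Cubic fourfolds containing a cone form a Noether--Lefschetz locus of codimension $6$ \cite{LPZ}. The next result gives the corresponding statement for the other types. For $\sigma=1$ it is the familiar description of $\calC_8$ and $\calC_{12}$ (see \cite{HT}).

\begin{theorem}\label{thm: loci}
Let $Y=X\cap H$ have $s$ nodes and no other singularities. Every small deformation of $X$ on which $\Cl(Y)$ stays of Hodge type has a hyperplane section near $Y$ with $s$ nodes and the same class group. These deformations form a locus of codimension $\sigma(Y)$.
\end{theorem}
\begin{proof}
Let $\mathcal U$ be a small neighbourhood of $F$ in the space of cubic forms, and let $\mathcal N\subset\mathcal U$ be the locus where $\Cl(Y)$ stays of Hodge type. The period map is a submersion, so $\mathcal N$ is a submanifold of codimension $\sigma:=\sigma(Y)$. Let $r$ be the number of conditions that the nodes $p_1,\dots,p_s$ impose on linear forms. The defect formula for nodal hypersurfaces \cite{Cyn} reads $\sigma=s-r$.

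Hyperplanes near $H$ are given by $x_5=m(x_0,\dots,x_4)$, with $m$ a small linear form. For $F'\in\mathcal U$, the function $F'(x,m(x))$ has a unique critical point near $p_i$ in an affine chart. Let $c_i(F',m)$ be its critical value, and let $\mathcal Z$ be an irreducible component of the germ $\{c_1=\dots=c_s=0\}$ at $(F,0)$. The sections parametrised by $\mathcal Z$ have exactly $s$ nodes. Blowing these up gives a smooth family, so by \eqref{eqn: pic} their class groups are locally constant. Hence $\mathcal Z$ maps to $\mathcal N$, and
\[
\dim\mathcal Z\geq\dim\mathcal U+5-s=\dim\mathcal N+5-r.
\]
The derivative of $c_i(F,\cdot\,)$ at $0$ is $m\mapsto\frac{\partial F}{\partial x_5}(p_i)\,m(p_i)$, and $\frac{\partial F}{\partial x_5}(p_i)\neq0$ because $X$ is smooth. So the fibre of $\mathcal Z$ over $F$ has dimension at most $5-r$. By Remmert's open mapping theorem, the image of $\mathcal Z$ contains a neighbourhood of $F$ in $\mathcal N$.
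\end{proof}

\section{Explicit equations}\label{sec: explicit}

We now prove Theorem \ref{thm: explicit}. Let $X_\ch$ be defined by the chain polynomial
\[
F_\ch:=x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3.
\]
In characteristic different from $2$ and $3$, the vanishing of the partial derivatives gives successively $x_0=0,\dots,x_5=0$. So $X_\ch$ is smooth over $\bZ[1/6]$. This cubic is known for its automorphism of order $32$ (see \cite{YYZ}):
\[
\gamma:=\operatorname{diag}(\zeta,\zeta^{-2},\zeta^4,\zeta^{-8},\zeta^{16},1),
\]
where $\zeta$ is a primitive $32$nd root of unity. The section $Y:=X_\ch\cap\{x_1=0\}$ is a cone over a smooth cubic surface.

\begin{lemma}\label{lemma: chain}
We have $A(X_\ch)=\Cl(Y)$, and $\gamma^*$ acts on $T(X_\ch)$ with characteristic polynomial $t^{16}+1$.
\end{lemma}
\begin{proof}
The line $H^{3,1}$ is spanned by the residue of $\Omega/F_\ch^2$, where $\Omega$ generates $H^0(\omega_{\bP^5}(6))$. Thus $\gamma^*$ acts on it by $\det\gamma=\zeta^{11}$, whose minimal polynomial is $t^{16}+1$. So $\rank T(X_\ch)\geq16$. Since $b_4=23$ and $\Cl(Y)$ is a primitive sublattice of rank $7$, both claims follow.
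\end{proof}

We next show that no new classes appear modulo $p$. The slope computation is modelled on the one for K3 surfaces with a non-symplectic automorphism (see \cite{Jan}). By smooth proper base change, we identify $H^4(X_\ch,\bZ)\otimes\bZ_2$ with
\[
H_p:=H^4(X_{\ch,\overline\bF_p},\bZ_2(2)).
\]

\begin{proposition}\label{prop: Tate}
Let $p\geq5$ be a prime with $p\not\equiv-1\pmod{32}$. Then the submodule of $H_p$ of classes fixed by a power of Frobenius is $A(X_\ch)\otimes\bZ_2$.
\end{proposition}
\begin{proof}
This submodule contains the saturated submodule $A(X_\ch)\otimes\bZ_2$, and it is stable under $\gamma^*$. The polynomial $t^{16}+1$ is irreducible over $\bQ_2$, so $T(X_\ch)\otimes\bQ_2$ is an irreducible representation of $\gamma^*$. It is therefore enough to find one Frobenius eigenvalue on $H_p\otimes\bQ_2$ which is not a root of unity. By \cite{KM}, Frobenius has the same characteristic polynomial on \'etale and on crystalline cohomology. So we must show that the crystalline $H^4$ has a slope different from $2$.

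Let $W$ be the ring of Witt vectors of $\overline\bF_p$, and let $M:=H^4_{\mathrm{dR}}(X_\ch/W)$, with its crystalline Frobenius $\varphi$. Write $M=\bigoplus_{a\in\bZ/32}M_a$, where $\gamma^*$ acts on $M_a$ by $\zeta^a$. The map $\varphi$ is semilinear and commutes with $\gamma^*$, so $\varphi(M_a)\subset M_{pa}$. By Lemma \ref{lemma: chain}, for odd $a$ the module $M_a$ has rank one and Hodge type $(e(a),4-e(a))$, where
\[
e(11)=3,\qquad e(-11)=1,\qquad e(a)=2\ \text{ otherwise}.
\]
Mazur's theorem \cite{Maz} identifies the $i$-th step of the Hodge filtration on $M/pM$ with the image of $\varphi^{-1}(p^iM)$. Hence $\varphi(M_a)=p^{e(a)}M_{pa}$ for odd $a$. It follows that the average of $e$ over the coset $11\langle p\rangle\subset(\bZ/32)^\times$ is a slope of $M$. This average exceeds $2$ unless $-1\in\langle p\rangle$.

Suppose that $p^j\equiv-1\pmod{32}$. Then $j$ is odd, as $-1$ is not a square. Since $(\bZ/32)^\times$ is a $2$-group, $p^j$ generates $\langle p\rangle$. Thus $p\equiv-1\pmod{32}$, which we have excluded.
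\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: explicit}]
The cubic $X=V(F_\ch+pG)$ has smooth reduction modulo $p$, so it is smooth. Smooth proper base change gives an isometry $H^4(X,\bZ)\otimes\bZ_2\cong H_p$ preserving $h^2$. Classes in $A(X)$ are algebraic, so they are fixed by a power of Frobenius. By Proposition \ref{prop: Tate}, Lemma \ref{lemma: chain} and Theorem \ref{thm: form}, we obtain an isometric embedding
\[
A(X)_\prim\hookrightarrow A(X_\ch)_\prim\otimes\bZ_2\cong E_6(2)\otimes\bZ_2.
\]
Thus $X$ is doubly even, and it is irrational by Lemma \ref{lemma: Arf}.
\end{proof}

\begin{example}
By Theorem \ref{thm: explicit}, the cubic fourfolds
\[
V\big(F_\ch+5x_4(x_0x_3+x_2^2)\big)\qquad\text{and}\qquad V\big(F_\ch+5x_0x_2^2\big)
\]
are irrational. Their sections $\{x_1=0\}$ have, at $[1:0:\dots:0]$, two of the singularities considered in \cite{MV26}. For the first, give $x_2,x_3,x_4,x_5$ the weights $\frac14,\frac12,\frac12,\frac13$. The local equation has leading part
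\[
(5x_4+x_2^2)(x_3+x_2^2)-x_2^4+x_5^3,
\]
so the singularity is of type $E_6$. For the second, the local equation is $(5+x_3)x_2^2$ plus a smooth cubic form in $x_3,x_4,x_5$, so the singularity is of type $T_{333}$.
\end{example}

\end{document}
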